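\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[2]
\title{A short proof of the logarithmic Sobolev inequality
for submanifolds in Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Ma proved a sharp logarithmic Sobolev inequality, with curvature correction $(m-1)^2b^2$, for $m$-dimensional submanifolds of Cartan--Hadamard manifolds of curvature at most $-b^2$. We give a short proof of their theorem, including its equality case. On a fixed compact subset of the submanifold, the minimum of the entropy functional is shown to be nondecreasing in the scale parameter. At small scales it is controlled by the Euclidean logarithmic Sobolev inequality. One argument covers all $m\ge2$, all $b\ge0$ and all codimensions. It uses neither the sharp Michael--Simon inequality nor any concentration analysis.

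\medskip
\emph{AMS Classification 2020:} Primary 46E35; Secondary 53C42, 53C24.
\end{abstract}

\tableofcontents

\section{Introduction}

A logarithmic Sobolev inequality is a lower bound for an entropy functional, and this functional carries a natural scale parameter. Perelman \cite{P02} exploited the parameter along the Ricci flow. Ni \cite{N04} showed that, on a fixed manifold of nonnegative Ricci curvature, the infimum of the functional can only decrease as the scale grows. We show that the opposite monotonicity holds on submanifolds of Cartan--Hadamard manifolds when mean curvature is included in the energy. This reduces a recent sharp inequality of Chen and Ma \cite{CM26} to the classical inequality in $\R^m$.

We work in the setting of \cite{CM26}. Let $m\ge2$, $k\ge1$ and $b\ge0$. The ambient space $(M^{m+k},g)$ is a complete, simply connected smooth manifold with $\Sec_M\le-b^2$. The map $\iota:\Sigma^m\to M$ is a $C^{1,1}$ immersion of a manifold without boundary, and $\Sigma$ is complete in the induced metric. Neither connectedness nor properness is assumed. We write $d\sigma$ and $\nabla$ for the induced measure and gradient on $\Sigma$. The mean curvature vector $H$ is the trace of the second fundamental form; it exists almost everywhere and is locally bounded.

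\paragraph{The inequality.}
For submanifolds of Euclidean space, a logarithmic Sobolev inequality was found by Ecker \cite{Ec00}. The sharp constant is due to Brendle \cite{Br22} in the compact case, and to Balogh and Krist\'aly \cite{BK24}, with rigidity, in the complete case. The following result is \cite[Theorem~1.1]{CM26}.

\begin{theorem}[Chen--Ma]\label{thm:main}
Let $0\le\beta\le(m-1)^2$. Assume that $f\in W^{1,1}_{\mathrm{loc}}(\Sigma)$ is almost everywhere positive, that $\int_\Sigma f\dd\sigma=1$, and that $|\nabla f|^2/f$, $|H|^2f$ and $f\log f$ are integrable. Then
\begin{equation}\label{eq:main}
\int_\Sigma\left(\frac{|\nabla f|^2}{f}-f\log f+(|H|^2-\beta b^2)f\right)\dd\sigma
\ge m+\frac m2\log(4\pi).
\end{equation}
The two sides agree exactly when $b=0$ and, for some isometry $\Phi:\Sigma\to\R^m$ and some $x_0\in\R^m$, the map $\iota\circ\Phi^{-1}$ is a complete totally geodesic isometric embedding and
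$$
f\circ\Phi^{-1}(x)=(4\pi)^{-m/2}e^{-|x-x_0|^2/4}.
$$
In particular, the constant in \eqref{eq:main} is optimal in every codimension.
\end{theorem}

On hyperbolic three-space, the intrinsic inequality with this correction was also obtained by Do, Ganguly, Lam and Lu \cite{DGLL26}. The exponential and Nash inequalities of \cite{CM26} are not considered here.

\paragraph{The earlier proof.}
Chen and Ma start from the sharp $L^2$ Michael--Simon inequality in OpenAI's preprint on the Cartan--Hadamard conjecture \cite[Theorem~3.1]{OAI26}. That inequality rests on a variational problem with critical exponent; see \cite{CaM26,ADNR26,Ly26} for related results. They extend it to higher codimension and apply it to the products $\Sigma^q$ with $q\to\infty$, which settles the inequality for $b=0$. For $b>0$ they study a minimizing sequence in which $M$, $\Sigma$ and $b$ all vary. This requires an approximate Poincar\'e inequality, a Hardy inequality, and an analysis of concentration and escape of mass. Dimension two is treated separately.

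\paragraph{Monotonicity in the scale.}
The proof below needs none of these steps. For $\tau>0$ put
\begin{align*}
E(f)&=\int_\Sigma\left(\frac{|\nabla f|^2}{f}+|H|^2f\right)\dd\sigma-(m-1)^2b^2,\\
W_\tau(f)&=\tau E(f)-\int_\Sigma f\log f\dd\sigma-m-\frac m2\log(4\pi\tau).
\end{align*}
The left side of \eqref{eq:main} minus the right side is
\begin{equation}\label{eq:difference}
W_1(f)+\bigl((m-1)^2-\beta\bigr)b^2.
\end{equation}
Keep the immersion fixed, and let $\mu_K(\tau)$ be the infimum of $W_\tau$ over densities supported in a compact set $K\subset\Sigma$. This problem is subcritical, so it has a minimizer $f$. The second variation gives a Poincar\'e inequality for $f\,d\sigma$, which forces $E(f)\ge m/(2\tau)$. Since $\partial_\tau W_\tau(f)=E(f)-m/(2\tau)$, it follows that $\mu_K$ is nondecreasing. As $\tau\downarrow0$ only the local Euclidean structure of $\Sigma$ matters, and we obtain $\mu_K\ge0$.

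\paragraph{Sources and organization.}
Several ingredients are borrowed. The passage from a Poincar\'e inequality to an energy bound through a centered radial map is due to Chen and Ma \cite[Lemmas~4.3 and~5.2]{CM26}, who also obtain their Poincar\'e inequality by second variation. It follows the balancing argument of \cite{OAI26}, in the tradition of Hersch \cite{He70} and Reilly \cite{Re77}. We reprove it with an elementary radial profile, so that no comparison of differential equations is needed. The existence and linearization of logarithmic Sobolev minimizers go back to Rothaus \cite{Ro81}, and the small-scale limit on a closed manifold appears in \cite[Section~3]{P02}. Integrating a bound of Cram\'er--Rao type over scales is an idea from information-theoretic proofs of the Gaussian inequality; see \cite[Section~3.2]{RS}. For equality we shorten the argument of \cite[Section~6]{CM26}, whose main computation is a form of the monotonicity formulas of Huisken \cite{Hu90} and Colding and Minicozzi \cite[Section~7]{CoM12}. We finish it with a distance comparison used in \cite[Section~10]{CM26}. The main new point is the monotonicity of $\mu_K$, which shows that the energy bound already implies the whole inequality.

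Section~\ref{sec:prelim} states the classical facts that we use. Section~\ref{sec:radial} proves the energy bound, Section~\ref{sec:scale} proves the inequality, and Section~\ref{sec:equality} treats equality. No result of \cite{CM26} or \cite{OAI26} is assumed.

\section{Classical facts and conventions}\label{sec:prelim}

Integrals without a domain are over $\Sigma$, and objects on $M$ are restricted to $\Sigma$ without writing $\iota$. A function on $\Sigma$ is called \emph{Lipschitz} if it is locally Lipschitz with bounded gradient.

A probability density $f\ge0$ is \emph{admissible} if $\sqrt f\in W^{1,2}(\Sigma)$ and both $|H|^2f$ and $f\log f$ are integrable. For such $f$ we read $|\nabla f|^2/f$ as $4|\nabla\sqrt f|^2$, which vanishes almost everywhere on $\{f=0\}$. The densities in Theorem~\ref{thm:main} are admissible, because $\nabla\sqrt{f+\eps}\to\nabla f/(2\sqrt f)$ in $L^2$ as $\eps\downarrow0$.

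Choose a point $o_i$ in the $i$th component of $\Sigma$ and put $\rho=i+d_\Sigma(o_i,\cdot)$ there. Completeness makes $\rho$ proper. The cutoffs $\chi_j=\min\{1,(2-\rho/j)_+\}$ therefore have compact support, increase to $1$, and satisfy $|\nabla\chi_j|\le1/j$.

Besides the Rellich--Kondrachov theorem, we use three standard results.

\smallskip\noindent
\emph{The divergence theorem.} For a smooth vector field $Y$ on $M$, write $\dv_\Sigma Y=\tr_{T\Sigma}\nabla^MY$. The tangential part of $Y$ is locally Lipschitz on $\Sigma$ and has divergence $\dv_\Sigma Y+\langle H,Y\rangle$. Hence, for compactly supported $h\in W^{1,1}(\Sigma)$,
\begin{equation}\label{eq:div}
\int h\dv_\Sigma Y\dd\sigma=-\int\langle\nabla h+hH,Y\rangle\dd\sigma.
\end{equation}

\smallskip\noindent
\emph{Hessian and Rauch comparison} \cite[Chapter~6]{Pe16}. For $p\in M$ let $r=d_M(p,\cdot)$, $\log_p=\exp_p^{-1}$ and $\omega=\log_p/r$. Put $c=\cosh(br)$ and $S=\sinh(br)/b$, with $S=r$ if $b=0$. On $M\setminus\{p\}$, as quadratic forms,
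\begin{equation}\label{eq:comparison}
\Hess^Mr\ge\frac cS\,(g-dr^2),\qquad |d\omega|^2\le\frac1{S^2}\,(g-dr^2).
\end{equation}

\smallskip\noindent
\emph{The Euclidean logarithmic Sobolev inequality} \cite{St59,Gr75}. If $u\in W^{1,2}(\R^m)$ has compact support and $\|u\|_2=1$, then for every $\tau>0$,
\begin{equation}\label{eq:gross}
\int_{\R^m}u^2\log u^2\dd z\le4\tau\int_{\R^m}|\partial u|^2\dd z-m-\frac m2\log(4\pi\tau),
\end{equation}
where $\partial u$ is the Euclidean gradient.

\section{The radial energy bound}\label{sec:radial}

Fix $p\in M$ and identify $T_pM$ with $\R^{m+k}$. In the notation of \eqref{eq:comparison}, define
$$
w=\frac m{1+(m-1)c},\qquad \gamma=wS,\qquad
F=\gamma(r)\,\omega,\qquad Y=\gamma(r)\,\nabla^Mr.
$$
Since $\gamma/r$ is a smooth function of $r^2$, the map $F:M\to\R^{m+k}$ and the vector field $Y$ are smooth. For $b=0$ they are $\log_p$ and $\nabla^M(r^2/2)$. On $\Sigma$ we write $|\nabla F|^2=\sum_\alpha|\nabla F_\alpha|^2$.

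\begin{lemma}\label{lem:pointwise}
We have $0<\gamma'\le1$, the map $F$ is $1$-Lipschitz, and $\dv_\Sigma Y\ge0$. Moreover, off the discrete set $\iota^{-1}(p)$,
$$
D:=2\dv_\Sigma Y-|\nabla F|^2-m-\frac{(m-1)^2b^2}{m}\gamma^2\ge0,
$$
and this inequality is strict if $b>0$.
\end{lemma}

\begin{proof}
From $S'=c$, $c'=b^2S$ and $b^2S^2=c^2-1$ we get $\gamma'=w^2(c+m-1)/m$. Since $m\le c+m-1\le1+(m-1)c\le mc$, this gives
\begin{equation}\label{eq:chain}
0<w^2\le\gamma'\le w\le1\le wc,
\end{equation}
with $w^2<\gamma'$ when $br>0$. For a unit vector $e$ put $\xi=dr(e)^2$. By \eqref{eq:comparison},
\begin{equation}\label{eq:directions}
\langle\nabla^M_eY,e\rangle\ge\xi\gamma'+(1-\xi)wc,\qquad
|dF(e)|^2\le\xi(\gamma')^2+(1-\xi)w^2.
\end{equation}
The first three assertions follow.

Now sum \eqref{eq:directions} over an orthonormal basis of $T\Sigma$. The numbers $\xi$ add up to at most one, and $\gamma'\le2\gamma'-(\gamma')^2\le1\le2wc-w^2$ by \eqref{eq:chain}. Therefore
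\begin{align*}
2\dv_\Sigma Y-|\nabla F|^2
&\ge2\gamma'-(\gamma')^2+(m-1)(2wc-w^2)\\
&\ge w^2+(m-1)(2wc-w^2),
\end{align*}
and the second step is strict when $br>0$. Because $(m-1)wc=m-w$, the last expression equals
$$
2(m-w)-(m-2)w^2=m+\frac{(m-w)^2-(m-1)^2w^2}{m}=m+\frac{(m-1)^2b^2}{m}\gamma^2.
$$
This proves the assertion about $D$.
\end{proof}

We say that an admissible density $f$ satisfies $(\mathrm P_\tau)$ if every Lipschitz function $\phi$ lies in $L^2(f\,d\sigma)$ and
\begin{equation}\tag{$\mathrm P_\tau$}
\Var_{f}(\phi):=\int\phi^2f\dd\sigma-\left(\int\phi f\dd\sigma\right)^2\le2\tau\int|\nabla\phi|^2f\dd\sigma.
\end{equation}

\begin{proposition}\label{prop:energy}
If an admissible density $f$ satisfies $(\mathrm P_\tau)$, then $E(f)\ge m/(2\tau)$. More precisely, there is $p\in M$ with $\int Ff\dd\sigma=0$, and at this center
\begin{equation}\label{eq:deficit}
E(f)-\frac m{2\tau}
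=\int|Z+\kappa Y|^2f\dd\sigma+\kappa\int Df\dd\sigma
+\kappa\int\left(|\nabla F|^2-\frac{|F|^2}{2\tau}\right)f\dd\sigma,
\end{equation}
with all three terms nonnegative. Here
$$
Z=\frac{\nabla f}f+H\quad\text{on }\{f>0\},\qquad
\kappa=\frac1{2\tau}+\frac{(m-1)^2b^2}{m}.
$$
\end{proposition}

\begin{proof}
By $(\mathrm P_\tau)$, the distance from any point of $M$ lies in $L^2(f\,d\sigma)$. Let $\Gamma(r)=\int_0^r\gamma$. Since $0\le\gamma(r)\le r$, the function
$$
p\longmapsto\int\Gamma\bigl(d_M(p,\iota(x))\bigr)f(x)\dd\sigma(x)
$$
is finite and differentiable on $M$, with gradient $-\int Ff\dd\sigma$ at $p$. As $\Gamma(r)\to\infty$, Fatou's lemma shows that this function tends to infinity at infinity. Take $p$ to be a minimum point.

Apply \eqref{eq:div} to $h=\chi_jf$ and let $j\to\infty$. On the left we use monotone convergence, since $\dv_\Sigma Y\ge0$. On the right we use dominated convergence, since $|Y|,|Z|\in L^2(f\,d\sigma)$. Thus $\int f\dv_\Sigma Y\dd\sigma=-\int\langle Z,Y\rangle f\dd\sigma$, and
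$$
\int|Z+\kappa Y|^2f\dd\sigma=\int|Z|^2f\dd\sigma-\kappa\int\bigl(2\dv_\Sigma Y-\kappa\gamma^2\bigr)f\dd\sigma.
$$
Since $H$ is normal, $\int|Z|^2f\dd\sigma=E(f)-m/(2\tau)+\kappa m$. By the definition of $D$,
$$
2\dv_\Sigma Y-\kappa\gamma^2=m+D+|\nabla F|^2-\frac{|F|^2}{2\tau}.
$$
Substitution gives \eqref{eq:deficit}. The second term there is nonnegative by Lemma~\ref{lem:pointwise}. The third is nonnegative by $(\mathrm P_\tau)$, applied to the mean-zero functions $F_\alpha$.
\end{proof}

\section{Minimizers and monotonicity in the scale}\label{sec:scale}

For a compact set $K\subset\Sigma$ with nonempty interior, let $\mu_K(\tau)$ be the infimum of $W_\tau$ over the admissible densities that vanish outside $K$. The next two lemmas do not use the ambient curvature bound.

\begin{lemma}\label{lem:local}
For every $\eps>0$ there is a constant $C$, independent of $\tau$, such that $\mu_K(\tau)\ge-\eps-C\tau$ for all $\tau>0$. Moreover, $\mu_K(\tau)$ is attained.
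\end{lemma}

\begin{proof}
Constants $C$ may depend on $K$, $\eps$ and the geometry. Put $\delta=\eps/(m+1)$. The induced metric is locally Lipschitz. We can therefore cover $K$ by finitely many charts in which $|\partial v|^2\le(1+\delta)|\nabla v|^2$ for all $v$, and $d\sigma=J\,dz$ with $J$ Lipschitz and $|\log J|\le\delta$.

Suppose first that $v\in W^{1,2}(\Sigma)$ has compact support in one chart and $\int v^2\dd\sigma=1$. Then $u=v\sqrt J$ has unit norm in $L^2(\R^m)$, and
$$
\int v^2\log v^2\dd\sigma\le\int_{\R^m}u^2\log u^2\dd z+\delta,\qquad
\int_{\R^m}|\partial u|^2\dd z\le(1+\delta)^2\int|\nabla v|^2\dd\sigma+C.
$$
Inequality \eqref{eq:gross} at scale $\tau/(1+\delta)^2$ gives
\begin{equation}\label{eq:local}
\int v^2\log v^2\dd\sigma\le4\tau\int|\nabla v|^2\dd\sigma-m-\frac m2\log(4\pi\tau)+\eps+C\tau.
\end{equation}

Next let $v=\sqrt f$, where $f$ is admissible and vanishes outside $K$. Fix Lipschitz functions $\eta_i$, compactly supported in the charts, with $\sum\eta_i^2=1$ near $K$. Put $a_i=\int\eta_i^2v^2\dd\sigma$ and $v_i=\eta_iv/\sqrt{a_i}$, omitting those $v_i$ with $a_i=0$. Then
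$$
\sum a_i=1,\qquad \sum a_iv_i^2=v^2,\qquad
\sum a_i|\nabla v_i|^2=|\nabla v|^2+v^2\sum|\nabla\eta_i|^2.
$$
By convexity, $v^2\log v^2\le\sum a_iv_i^2\log v_i^2$. Averaging \eqref{eq:local} for the $v_i$ with weights $a_i$ thus proves \eqref{eq:local} for $v$, with a larger $C$. Since $E(f)\ge4\int|\nabla v|^2\dd\sigma-(m-1)^2b^2$, the lower bound for $\mu_K$ follows.

Finally, let $f_j$ be a minimizing sequence. The identity $W_\tau=W_{\tau/2}+\frac\tau2E-\frac m2\log2$ and the lower bound for $\mu_K(\tau/2)$ show that $\sqrt{f_j}$ is bounded in $W^{1,2}$. By the Rellich--Kondrachov theorem, a subsequence converges weakly in $W^{1,2}$, almost everywhere, and strongly in $L^q$ for some $q>2$. The mass, the curvature term and the entropy converge, because $H$ is bounded on $K$ and $|v^2\log v^2|\le C(1+|v|^q)$. The Dirichlet integral is lower semicontinuous, so the square of the limit is a minimizer.
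\end{proof}

\begin{lemma}\label{lem:poincare}
If an admissible density $f$ minimizes $W_\tau$ among the admissible densities with the same support, then $f$ satisfies $(\mathrm P_\tau)$.
\end{lemma}

\begin{proof}
Let $\phi$ be bounded and Lipschitz with $\int\phi f\dd\sigma=0$. For small $|t|$ the density $f_t=(1+t\phi)f$ is a competitor, and
\begin{align*}
\frac{|\nabla f_t|^2}{f_t}&=(1+t\phi)\frac{|\nabla f|^2}f+2t\langle\nabla f,\nabla\phi\rangle+\frac{t^2|\nabla\phi|^2}{1+t\phi}f,\\
f_t\log f_t&=(1+t\phi)f\log f+\bigl(t\phi+\tfrac12t^2\phi^2+O(t^3)\bigr)f.
\end{align*}
The coefficient of $t^2$ in $W_\tau(f_t)$ is therefore $\int(\tau|\nabla\phi|^2-\frac12\phi^2)f\dd\sigma$, and it must be nonnegative. This proves the inequality in $(\mathrm P_\tau)$ for bounded $\phi$.

For a general Lipschitz $\phi$, truncation and Fatou's lemma give
$$
\frac12\iint\bigl(\phi(x)-\phi(y)\bigr)^2f(x)f(y)\dd\sigma(x)\dd\sigma(y)\le2\tau\int|\nabla\phi|^2f\dd\sigma.
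$$
The inner integral is finite for some $y$, so $\phi\in L^2(f\,d\sigma)$. The left side is then $\Var_f(\phi)$.
\end{proof}

\begin{proposition}\label{prop:monotone}
The function $\mu_K$ is nondecreasing and nonnegative.
\end{proposition}

\begin{proof}
Let $f$ attain $\mu_K(\tau)$. Lemma~\ref{lem:poincare} and Proposition~\ref{prop:energy} give $\tau E(f)\ge m/2$. Hence, for $0<\lambda<1$,
\begin{align*}
\mu_K(\lambda\tau)\le W_{\lambda\tau}(f)
&=\mu_K(\tau)-(1-\lambda)\tau E(f)-\frac m2\log\lambda\\
&\le\mu_K(\tau)-\frac m2(1-\lambda+\log\lambda).
\end{align*}
Applying this $n$ times with $\lambda^{1/n}$ in place of $\lambda$ yields
$$
\mu_K(\lambda\tau)\le\mu_K(\tau)-\frac m2\bigl(n(1-\lambda^{1/n})+\log\lambda\bigr).
$$
The last term tends to zero as $n\to\infty$, so $\mu_K(\tau)\ge\mu_K(\lambda\tau)$. By Lemma~\ref{lem:local}, $\mu_K(\lambda\tau)\ge-\eps-C\lambda\tau$. Let $\lambda\downarrow0$ and then $\eps\downarrow0$.
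\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: the inequality]
Let $f$ be admissible. For large $j$ put $f_j=\chi_j^2f/\int\chi_j^2f\dd\sigma$. Proposition~\ref{prop:monotone} gives $W_\tau(f_j)\ge0$. We have $\chi_j\sqrt f\to\sqrt f$ in $W^{1,2}$. The curvature and entropy terms converge by dominated convergence, since $|\chi_j^2f\log(\chi_j^2f)|\le f|\log f|+f$. Consequently
\begin{equation}\label{eq:all}
W_\tau(f)\ge0\qquad\text{for every admissible $f$ and every $\tau>0$.}
\end{equation}
By \eqref{eq:difference}, the case $\tau=1$ implies \eqref{eq:main}.
\end{proof}

\section{The equality case}\label{sec:equality}

\begin{proof}[Proof of Theorem~\ref{thm:main}: equality]
If $b=0$ and $f$ is the stated Gaussian on a totally geodesic $\R^m$, then $H=0$, $E(f)=m/2$ and $-\int f\log f\dd\sigma=\frac m2+\frac m2\log(4\pi)$. Thus equality holds. The example $\R^m\subset\R^{m+k}$ proves optimality for every $k$.

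Conversely, assume equality in \eqref{eq:main}. By \eqref{eq:difference} and \eqref{eq:all}, $W_1(f)=0$, and this is a minimum in both the scale and the density. Differentiating in $\tau$ gives $E(f)=m/2$, and Lemma~\ref{lem:poincare} gives $(\mathrm P_1)$. Since $f>0$ almost everywhere, $(\mathrm P_1)$ applied to the indicator of a component shows that $\Sigma$ is connected.

\smallskip\noindent
\emph{Step 1: the three terms in \eqref{eq:deficit} vanish.} The second term gives $D=0$ almost everywhere, so $b=0$ by Lemma~\ref{lem:pointwise}. Hence $F=\log_p$, $Y=\nabla^M(r^2/2)$ and $\kappa=1/2$. Now \eqref{eq:directions} gives $\dv_\Sigma Y\ge m\ge|\nabla F|^2$, so $D=0$ forces $|\nabla F|^2=m$, everywhere by continuity. As $F$ is $1$-Lipschitz, its restriction $F:\Sigma\to\R^{m+k}$ is an isometric immersion.

The third term gives $\int|F|^2f\dd\sigma=2m$ and equality in $(\mathrm P_1)$ for each $F_\alpha$. Thus $F_\alpha$ lies in the kernel of the nonnegative quadratic form $2\int|\nabla\phi|^2f\dd\sigma-\Var_f(\phi)$. In other words,
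\begin{equation}\label{eq:eigen}
\int\langle\nabla F_\alpha,\nabla\phi\rangle f\dd\sigma=\frac12\int F_\alpha\phi f\dd\sigma
\qquad\text{for every Lipschitz }\phi.
\end{equation}

The first term gives $Z=-Y/2$, whose tangential part says that $\nabla(fe^{r^2/4})=0$. So $f=c_0e^{-|F|^2/4}$ for a constant $c_0>0$. Then $0=W_1(f)=-\log c_0-\frac m2\log(4\pi)$, and
\begin{equation}\label{eq:gaussian}
f=(4\pi)^{-m/2}e^{-|F|^2/4}.
\end{equation}

\smallskip\noindent
\emph{Step 2: the set $F(\Sigma)$ lies in an $m$-plane.} Fix $o\in\Sigma$ and put $y=F(o)$. For $0\le s<1$ set
$$
t=1-s^2,\qquad V=y-sF,\qquad
h_s=t^{-m/2}\exp\left(\frac{|y|^2}4-\frac{|V|^2}{4t}\right),\qquad
\Theta(s)=\int h_sf\dd\sigma.
$$
The function $h_s$ is the Mehler kernel, and $\Theta(0)=1$. Split $V=V^\top+V^\perp$ into its components tangent and normal to the immersion $F$. The functions $h_sV_\alpha$ are Lipschitz. Using them in \eqref{eq:eigen} and summing over $\alpha$ gives
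$$
\int\left(\frac s{2t}|V^\top|^2-ms\right)h_sf\dd\sigma=\frac12\int\langle F,V\rangle h_sf\dd\sigma.
$$
On the other hand,
$$
t\,\partial_s\log h_s=ms+\frac12\langle F,V\rangle-\frac s{2t}|V|^2.
$$
In particular $|\partial_sh_s|\le C(1+|F|)$ locally uniformly in $s\in[0,1)$, so we may differentiate under the integral. The two identities combine to give
\begin{equation}\label{eq:theta}
\Theta'(s)=-\frac s{2t^2}\int|V^\perp|^2h_sf\dd\sigma\le0.
\end{equation}

By \eqref{eq:gaussian}, $h_sf=(4\pi t)^{-m/2}e^{-|F-sy|^2/(4t)}$. Take a chart centered at $o$ and orthonormal there. As $s\uparrow1$ we have $(1-s)/\sqrt t\to0$, and therefore $|F(\sqrt t\,z)-sy|/\sqrt t\to|z|$ for each $z\in\R^m$. Restricting the integral to this chart and using Fatou's lemma, we find
$$
\liminf_{s\uparrow1}\Theta(s)\ge\int_{\R^m}(4\pi)^{-m/2}e^{-|z|^2/4}\dd z=1.
$$
Hence $\Theta$ is constant, and \eqref{eq:theta} shows that the continuous field $(y-sF)^\perp$ vanishes on $\Sigma$ for $0<s<1$. Letting $s\downarrow0$, we see that $y\in dF(T_x\Sigma)$ for every $x$. Fix one of these linear $m$-planes and call it $P$. Since $o$ was arbitrary, $F(\Sigma)\subset P$.

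\smallskip\noindent
\emph{Step 3: the immersion is totally geodesic.} The map $\Phi=F\circ\iota:\Sigma\to P$ is a local isometry from a complete connected manifold, hence a covering. Since $P\cong\R^m$ is simply connected, $\Phi$ is an isometry. As $F$ is $1$-Lipschitz on $M$,
$$
|\Phi(x)-\Phi(x')|\le d_M(\iota(x),\iota(x'))\le d_\Sigma(x,x')=|\Phi(x)-\Phi(x')|.
$$
So the smooth embedding $\iota\circ\Phi^{-1}=\exp_p|_P$ preserves distances. It maps lines to geodesics and is therefore totally geodesic. By \eqref{eq:gaussian}, $f\circ\Phi^{-1}$ is the required Gaussian.
\end{proof}

\end{document}
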